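\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fptwo}{\mathbb{F}_{p^2}}
\newcommand{\bs}{\backslash}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\cInd}{\operatorname{c-Ind}}
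\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Siegel modular forms as kernels]{Siegel modular forms (mod $p$) as kernels of quaternionic Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ghitza, Siegel modular forms (mod $p$) of genus $g$ and algebraic modular forms (mod $p$) on $\GU_g(B)$ give the same systems of Hecke eigenvalues when all weights are taken together. For $g>1$ and every $p$, we refine this to an isomorphism of Hecke modules in each weight: the space of Siegel modular forms of weight $\rho$ is the kernel of a Hecke operator at $p$ on algebraic modular forms of one finite-dimensional weight. Neither this weight nor the operator depends on the level. The isomorphism takes Taylor expansions to order $\lfloor\deg\rho/(p-1)\rfloor$ at the superspecial points, and in general no smaller order will do. We also prove the result modulo $p^m$.
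\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An elliptic modular form (mod $p$) can be evaluated at the supersingular curves. Its values define a function on the ad\`eles of the quaternion algebra $B$ ramified at $p$ and $\infty$, and Serre~\cite{serre} used this to show that modular forms and such functions have the same systems of Hecke eigenvalues. Gross~\cite{gross} placed these functions in a general theory of algebraic modular forms. For the group $G=\GU_g(B)$, Ghitza proved the following

\begin{thm}[\cite{ghitza}]\label{thm:ghitza}
Let $g>1$, $N\geq 3$ and $p\nmid N$. A system of Hecke eigenvalues occurs in some weight among the Siegel modular forms (mod $p$) of genus $g$ and level $N$ if and only if it occurs in some weight among the algebraic modular forms (mod $p$) of level $N$ on $G$.
\end{thm}

Reduzzi~\cite{reduzzi}, Goldring and Koskivirta~\cite{gk}, and Terakado and Yu~\cite{ty} have extended this to other Shimura varieties, and Howe~\cite{howe} has lifted Serre's result to an isomorphism of completed Hecke algebras. These theorems compare all weights at once. They do not determine the weights in which a given system occurs, or its multiplicity. In a fixed weight, Fam and Ghitza~\cite{fg} follow Serre in describing the forms on a Shimura curve modulo the multiples of the Hasse invariant. For $g>1$ and $p\geq5$, Maeda~\cite{maeda} determines the kernel of restriction to the superspecial locus in scalar weights up to $p+1$.

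Our purpose is to recover each space $M_\rho(N)$ of Siegel modular forms, as a Hecke module, from algebraic modular forms. Put $J=G(\Q_p)$ and $K=\GU_g(\oh_p)$, where $\oh_p$ is the maximal order of $B\otimes\Q_p$. A \emph{weight} for $G$ is a finite-dimensional smooth representation $W$ of $K$ over $\overline{\mathbb{F}}_p$, and $M(W,N)$ is the corresponding space of algebraic modular forms. A rational representation $\rho$ of $\GL_g$ has \emph{degree} $d$ if the scalar $t$ acts by $t^d$; every rational representation is a direct sum of such. The main result is

\begin{thm}\label{thm:main}
Let $g>1$, let $p$ be any prime, and let $\rho$ have degree $d\geq 0$. Let $W_\rho$ be the space of jets of order $\lfloor d/(p-1)\rfloor$ of the automorphic bundle of weight $\rho$ at a superspecial point. There are a weight $W'_\rho$ and a Hecke operator $\Delta$ at $p$, from weight $W_\rho$ to weight $W'_\rho$, such that for every $N\geq1$ prime to $p$, Taylor expansion gives an exact sequence
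$$
0\to M_\rho(N)\xrightarrow{\ j\ } M(W_\rho,N)\xrightarrow{\ \Delta\ } M(W'_\rho,N).
$$
It is compatible with raising the level and with the Hecke operators at all primes $\ell\neq p$.
\end{thm}

If $d<p-1$, then $W_\rho$ is the restriction of $\rho$ to $\GU_g(\fptwo)$ and $j$ is the restriction map of~\cite{ghitza}, so the theorem identifies the image of that map. The order of the jets cannot be lowered in general, and the theorem is false for $g=1$ (Remarks~\ref{rem:sharp} and~\ref{rem:one}).

Let $\mathcal{A}(N)$ be the representation of $J$ on algebraic modular forms of level $N$ away from $p$ and arbitrary level at $p$.

\begin{cor}\label{cor:main}
There is a finitely presented smooth representation $\Pi_\rho$ of $J$, independent of $N$, with an isomorphism of Hecke modules $M_\rho(N)\cong\Hom_J(\Pi_\rho,\mathcal{A}(N))$. Thus for a system of eigenvalues $\Phi$, the representation $\mathcal{A}(N)[\Phi]$ of $J$ determines the multiplicity of $\Phi$ in every $M_\rho(N)$.
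\end{cor}

The proof has three steps. In \S\ref{sect:restriction} we show that the jets of the stated order determine a section on the Rapoport--Zink space, even one with no automorphy. The use of leading Taylor coefficients comes from~\cite{ghitza}. Moret-Bailly lines, products and the density of Hecke orbits are applied to global forms of small scalar weight in~\cite{maeda}. In \S\ref{sect:extension} we show that sections on a finite thickening of a supersingular curve extend to the moduli space. At a fixed level this is a Lefschetz theorem of Grothendieck's type (see~\cite{hartshorne}, and~\cite{br} for an analogue along the boundary); the point is that one thickening serves for all levels. In \S\ref{sect:construction} we combine the two results by gluing.

The operator $\Delta$ has a simple definition in terms of a finite subset of $J/K$, but we do not bound the size of this subset in general. In \S\ref{sect:complements} we give it explicitly for $g=2$ and scalar weights below $p-1$, and we prove Theorem~\ref{thm:main} modulo $p^m$.

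\section{Preliminary results}
Throughout, $k=\overline{\mathbb{F}}_p$, $g>1$ and $D=g(g+1)/2$. Levels are prime to $p$.

\subsection{Siegel modular forms}
For $N\geq3$, let $X_N$ be the moduli scheme over $k$ of principally polarized abelian varieties of dimension $g$ with level $N$ structure, the latter being a symplectic similitude. It is smooth of dimension $D$. Write $\E$ for the Hodge bundle, $\E_\rho$ for its twist by $\rho$, and $\omega=\det\E$. The minimal compactification $X_N^*$ is normal and projective, its boundary has codimension $g$, and $\omega$ is ample on it (see Chapter~V of~\cite{fc}).

By the Koecher principle, $M_\rho(N)=\H^0(X_N,\E_\rho)$. Transporting differentials along prime-to-$p$ isogenies makes $\bigcup_N M_\rho(N)$ a representation of $\GSp_{2g}(\Af^p)$, and this defines the Hecke operators. The invariants of the principal congruence subgroup $U(N)$ are $M_\rho(N)$; for $N\leq2$ this is the definition.

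\subsection{Algebraic modular forms}
Fix a supersingular elliptic curve $E_0$ over $k$. We view $G(\Q)$ as the group of self-quasi-isogenies of $E_0^g$ that preserve the product polarization up to a scalar, and we identify $G(\Af^p)$ with $\GSp_{2g}(\Af^p)$. Let $\mathcal{A}(N)$ be the space of locally constant functions $G(\Q)\bs G(\Af)/U(N)\to k$. For a weight $W$, set
$$
M(W,N)=\{\varphi:G(\Q)\bs G(\Af)/U(N)\to W\mid\varphi(yu)=u^{-1}\varphi(y)\text{ for all }u\in K\}.
$$
If $W$ factors through $\GU_g(\fptwo)$, this is the space considered in~\cite{ghitza}, after the substitution $y\mapsto y^{-1}$.

A \emph{Hecke operator at $p$} from $W$ to $W'$ is a compactly supported function $\Delta:J\to\Hom(W,W')$ with $\Delta(u\gamma u')=u\Delta(\gamma)u'$ for $u,u'\in K$. It acts by
$$
(\Delta\varphi)(y)=\sum_{\gamma\in J/K}\Delta(\gamma)\varphi(y\gamma).
$$

\subsection{Taylor expansions at superspecial points}
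Let $\cM=\cM_g$ be the formal scheme over $k$ that classifies $p$-divisible groups with a quasi-isogeny to $E_0^g[p^\infty]$, under which the polarization pulls back to a $\Q_p^\times$-multiple of a principal one. Let $\cM^0$ be the open and closed part where the pullback is itself principal. The group $J$ acts on $\cM$ and on its Hodge bundle $\E$. We need the following facts.\footnote{The assumption $p\neq2$ in~\cite{rz} serves to put polarized lattice chains in normal form. Here the chain is a single unimodular alternating lattice, which has a symplectic basis for every $p$.}
\begin{itemize}
\item $\cM$ is locally formally of finite type and formally smooth of dimension $D$. The irreducible components of $\cM_{\mathrm{red}}$ are projective (Theorem~3.25 and Proposition~2.32 of~\cite{rz}). On $\cM^0$ we have the Kodaira--Spencer isomorphism $\Omega^1\cong\Sym^2\E$.
\item Every principally polarized superspecial $p$-divisible group of dimension $g$ is isomorphic to $E_0^g[p^\infty]$ (Proposition~6.1 of~\cite{lo}). Hence the superspecial points of $\cM$ form the orbit $Jx_0=J/K$ of the base point $x_0$.
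\item For $N\geq3$, the completion of $X_N$ along its supersingular locus is
\begin{equation}\label{eq:unif}
G(\Q)\bs\bigl(\cM\times G(\Af^p)/U(N)\bigr),
\end{equation}
compatibly with $\E$ and with the action of $G(\Af^p)$ (Theorem~6.30 of~\cite{rz}).
\end{itemize}

Let $\cH_\rho$ be the space of sections of $\E_\rho$ over the union of those connected components of $\cM$ that contain a superspecial point. We extend these sections by zero to any other components. For $\rho$ of degree $d\geq0$ and $x$ superspecial, put
$$
W_\rho(x)=\E_{\rho,x}/\fm_x^{n+1}\E_{\rho,x},\qquad n=\lfloor d/(p-1)\rfloor.
$$
The image of a section in $W_\rho(x)$ is its \emph{jet} at $x$. The weight in Theorem~\ref{thm:main} is $W_\rho=W_\rho(x_0)$; the action of $K$ is smooth by the rigidity of quasi-isogenies.

By~\eqref{eq:unif}, a form $f\in M_\rho(N)$ gives sections $f_h\in\cH_\rho$, indexed by $h\in G(\Af^p)/U(N)$, with $f_{\alpha h}=\alpha f_h$ for $\alpha\in G(\Q)$. We define $j(f)\in M(W_\rho,N)$ by
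$$
j(f)(\gamma,h)=\text{the jet of $\gamma^{-1}f_h$ at $x_0$},\qquad\gamma\in J.
$$

\subsection{Moret-Bailly lines}\label{sect:lines}
Let $x$ be a superspecial point of $\cM_2^0$. Through $x$ pass $p+1$ curves $C\cong\PP^1$. Each contains $p^2+1$ superspecial points and satisfies
$$
\E|_C\cong\oh(-1)\oplus\oh(p);
$$
see~\cite{mb}, \cite{ko} and~\cite{lo}. We also need the position of the subbundles $\oh(p)$ at $x$. Let $M$ be the Dieudonn\'e module of $x$, so that the fibre of $\E$ at $x$ is $VM/pM$. Each $C$ parametrizes the lattices strictly between $FM'$ and $M'$, where $M'\supset M$ satisfies $FM'=VM'=M'^\vee$, and the fibre of $\oh(p)$ at $x$ is $pM'/pM$. The conditions on $M'$ say that this line is defined over $\fptwo$ and isotropic for the hermitian form induced by the polarization. We thus get $p+1$ distinct lines. If $x$ is written as an orthogonal product of two one-dimensional groups, then the two coordinate lines are not isotropic, so they are not among these.

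\section{Restriction to the superspecial locus}\label{sect:restriction}
This section is devoted to the following

\begin{thm}\label{thm:unique}
Let $\rho$ have degree $d\in\Z$. If $s\in\cH_\rho$ vanishes to order greater than $d/(p-1)$ at every superspecial point, then $s=0$.
\end{thm}

Every connected component of $X_N$ contains a superspecial point. So the theorem implies that $j$ is injective, and that $M_\rho(N)=0$ when $d<0$. Within this section we write $Q=p^2+1$.

\subsection{Ternary forms}
Let $V$ be a two-dimensional vector space and $U$ a rational representation of $\GL(V)$. Given a line $\ell\subset V$, choose a basis $e_1,e_2$ with $e_2\in\ell$, and put $t_{ab}=e_ae_b\in\Sym^2V$. Give $t_{11}$, $t_{12}$, $t_{22}$ the values $-Q$, $p-1$, $2p$, and give a vector of $U$ of torus weight $(\kappa_1,\kappa_2)$ the value $p\kappa_2-\kappa_1$. For $P\in\Sym(\Sym^2V)\otimes U$, let $v_\ell(P)$ be the least total value of a monomial of $P$. Replacing $e_1$ by $e_1+ce_2$ changes a monomial only by terms of larger value, so $v_\ell$ depends only on $\ell$. If $F$ is a scalar polynomial, then $v_\ell(FP)=v_\ell(F)+v_\ell(P)$.

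\begin{lem}\label{lem:ternary}
Let $\ell_0,\ldots,\ell_p$ be distinct lines in $V$, and let $z=ee'$, where $e,e'\in V$ lie on none of them. Suppose that $U$ has degree $u$, and that $0\neq P\in\Sym^m(\Sym^2V)\otimes U$ is divisible by $z^c$ and satisfies $v_{\ell_i}(P)\geq-\tau$ for all $i$. Then
$$
(p-1)^2m+(p+1)^2c\leq(p-1)u+2\tau.
$$
\end{lem}
\begin{proof}
Write $v_i=v_{\ell_i}$. For $i<j$, let $z_{ij}$ span $\ell_i\ell_j\subset\Sym^2V$, and let $Z$ be the product of all the $z_{ij}$. We have $v_h(z_{ij})=p-1$ if $h\in\{i,j\}$, and $v_h(z_{ij})=-Q$ otherwise. Hence for every $h$,
$$
v_h(Z)=p(p-1)-Q\,\frac{p(p-1)}2=-(p-1)^2\deg Z,\qquad 2v_h(z)=-2Q=-(p-1)^2-(p+1)^2.
$$
Write $P=z^cZ^rP_1$ with $r$ maximal. Some $z_{ij}$ does not divide $P_1$. In a basis with $e_1\in\ell_j$ and $e_2\in\ell_i$, the form $P_1$ therefore has a monomial not involving $t_{12}$. Adding the values of this monomial for $\ell_i$ and for $\ell_j$ gives
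$$
v_i(P_1)+v_j(P_1)\leq(p-1)u-(p-1)^2\deg P_1.
$$
It follows that $-2\tau\leq v_i(P)+v_j(P)\leq(p-1)u-(p-1)^2m-(p+1)^2c$.
\end{proof}

\subsection{Local study of leading terms}
Since $g>1$, we can partition $\{1,\ldots,g\}$ into blocks $S$ of size $2$ or $3$. Taking products of $p$-divisible groups gives a morphism
$$
\cN=\prod_S\cM^0_{|S|}\longrightarrow\cM^0.
$$
On $\cN$ we have $\E=\bigoplus_S\E_S$ and $\Omega^1=\bigoplus_S\Sym^2\E_S$.

Let $x\in\cN$ be superspecial. A basis $e_1,\ldots,e_g$ of the fibre of $\E$ at $x$ that is adapted to the blocks gives a basis $t_{ab}=e_ae_b$ of the cotangent space; here $a\leq b$ lie in a common block. It also gives a basis of the fibre of $\E_\rho$ consisting of torus weight vectors. If a section has order $n$ at $x$, its leading form is then a combination of monomials
\begin{equation}\label{eq:monomial}
\prod t_{ab}^{n_{ab}}\cdot v,\qquad\sum n_{ab}=n,\qquad\text{$v$ of weight }\kappa\in\Z^g,\quad\sum\kappa_a=d.
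\end{equation}

Decompose each factor of $x$ as an orthogonal product of one-dimensional groups. Choose two of these in the same block, and number them $1$ and $2$. Moving their product along a Moret-Bailly line while fixing the others gives a curve $C\cong\PP^1$ in $\cN$. It contains $Q$ superspecial points, and
$$
\E|_C=\bigoplus_a\oh(\delta_a),\qquad\delta=(-1,p,0,\ldots,0).
$$

\begin{lem}\label{lem:line}
Let $s$ be a section of $\E_\rho$ on $\cN$, of order $n$ at $x$ and of order at least $n$ at every superspecial point of $C$. Let $e_a$ span the fibre of $\oh(\delta_a)$ at $x$. Then every monomial~\eqref{eq:monomial} in the leading form of $s$ satisfies
$$
-Qn_{11}+\sum_{(a,b)\neq(1,1)}n_{ab}(\delta_a+\delta_b)+\langle\delta,\kappa\rangle\geq-\tau,\qquad\text{where }\tau=\sum_{a\leq2<b}n_{ab}.
$$
\end{lem}
\begin{proof}
The bundle $\Omega^1_\cN|_C$ is the sum of the line bundles $\oh(\delta_a+\delta_b)$. Those with $(a,b)\neq(1,1)$ have degree greater than $-2$, so they map to zero in $\Omega^1_C$. Their sum is therefore $\cI/\cI^2$, where $\cI$ is the ideal of $C$.

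Locally on $C$, choose $y_{ab}\in\cI$ lifting generators of these summands, and choose a frame of $\E$ lifting generators of the $\oh(\delta_a)$. The frame gives a basis of $\E_\rho$ consisting of weight vectors. We assign to a vector of weight $\kappa$ the \emph{height} $\langle\delta,\kappa\rangle$. To $y_{ab}$ we assign the height $Q+\delta_a+\delta_b$, increased by $1$ if $a\leq2<b$. Let $\Fil^\lambda\subset\E_\rho$ be generated by the monomials $y^\beta v$ of height at least $\lambda$.

We check that this does not depend on the choices. Rescaling by units has no effect. The heights of the $y_{ab}$ lie in $[Q,2Q)$, so adding an element of $\cI^2$ to $y_{ab}$ adds terms of greater height. A change of frame congruent to $1$ modulo $\cI$ is a product of a diagonal matrix and of elementary matrices with an off-diagonal entry $c\in\cI$. Such an elementary matrix adds to $v$ terms $c^iv_i$ with $i\geq1$, where the weight of $v_i$ differs from that of $v$ by $i$ times a root. Their heights exceed that of $v$ by at least $i(Q-p-1)>0$.

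So the filtration is defined along all of $C$. The same calculation shows that $\Fil^\lambda/\Fil^{\lambda+1}$ is a direct sum of line bundles on $C$, one for each monomial $y^\beta v$ of height $\lambda$, of degree
$$
\langle\delta,\kappa\rangle+\sum\beta_{ab}(\delta_a+\delta_b)\leq\lambda-Q|\beta|.
$$
Suppose that $s\in\Fil^\lambda$ with $\lambda<Qn$. Its component in such a line bundle has at least $Q(n-|\beta|)$ zeros, counted with multiplicity. This exceeds the degree, so the component vanishes and $s\in\Fil^{\lambda+1}$. We conclude that $s\in\Fil^{Qn}$. For a monomial of the leading form we have $|\beta|=n-n_{11}$, and the assertion is that its height is at least $Qn$.
\end{proof}

\begin{prop}\label{prop:product}
If a section $s$ of $\E_\rho$ on $\cN$ has a nonzero germ at some superspecial point, then it has order at most $d/(p-1)$ at some superspecial point.
\end{prop}
\begin{proof}
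Let $n$ be the least order of $s$ at a superspecial point, attained at $x$, and let $P$ be the leading form there. Expand $P$ in a basis coming from an orthogonal decomposition of $x$ as above. Among the monomials~\eqref{eq:monomial} of $P$, fix one whose off-diagonal degree $\sum_{a<b}n_{ab}$ is as small as possible.

Let $a<b$ lie in a common block, and put $V=\langle e_a,e_b\rangle$. Put $m=n_{aa}+n_{ab}+n_{bb}$, and let $\tau$ be the total degree of our monomial in the variables with exactly one index in $\{a,b\}$. Let $P'$ be the sum of the terms of $P$ that have the same $m$, $\tau$ and $\kappa_a+\kappa_b$ as our monomial, and the same exponents in the variables with no index in $\{a,b\}$. This grading does not depend on the basis of $V$. We may regard $P'$ as an element of $\Sym^m(\Sym^2V)\otimes U$, where $U$ has degree $\tau+\kappa_a+\kappa_b$.

Lemma~\ref{lem:line} says that $v_\ell(P')\geq-\tau$ for each of the $p+1$ lines $\ell$ of \S\ref{sect:lines}. These lines contain neither $e_a$ nor $e_b$. By our choice of monomial, $P'$ is divisible by $t_{ab}^{n_{ab}}$. Lemma~\ref{lem:ternary} now gives
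\begin{equation}\label{eq:pair}
(p-1)^2(n_{aa}+n_{ab}+n_{bb})+(p+1)^2n_{ab}\leq(p-1)(\kappa_a+\kappa_b)+(p+1)\tau.
\end{equation}

For a block $S$, let $n'$ and $n''$ be the diagonal and off-diagonal degrees of our monomial in that block. We claim that
$$
(p-1)(n'+n'')\leq\sum_{a\in S}\kappa_a.
$$
If $|S|=2$, then $\tau=0$ and this follows from~\eqref{eq:pair}. If $|S|=3$, add~\eqref{eq:pair} over the three pairs. The three values of $\tau$ have sum $2n''$, so
$$
(p-1)^2(2n'+n'')+(p^2-1)n''\leq2(p-1)\sum_{a\in S}\kappa_a.
$$
The claim follows because $p^2-1\geq(p-1)^2$. Summing over the blocks gives $(p-1)n\leq d$.
\end{proof}

\subsection{Density of the diagonal deformations}
Let $R$ be the completed local ring of $\cM$ at $x_0$, with maximal ideal $\fm$. The $g$-th power of the universal deformation of $E_0$ defines a homomorphism $R\to k[[t]]$. Let $\mathfrak{p}$ be its kernel.

\begin{lem}\label{lem:density}
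The ideal $I=\bigcap_{u\in K}u\mathfrak{p}$ is zero.
\end{lem}
\begin{proof}
Fix $N\geq3$. The completed local ring of $X_N$ at a superspecial point is identified with $R$ up to the action of $K$, and $I$ is $K$-stable. Let $w\geq0$ and $n=\lfloor gw/(p-1)\rfloor$. We claim that $f\in\H^0(X_N^*,\omega^w)$ is zero if its expansion at every superspecial point lies in $I+\fm^{n+1}$.

Let $\mathcal{E}\to Y$ be the universal elliptic curve of some level prime to $p$. Let $\iota:Y\to X_N$ classify a family that is related to $\mathcal{E}^g$ by a prime-to-$p$ isogeny respecting the polarizations up to a scalar. Then $\iota^*f$ is an elliptic modular form of weight $gw$, holomorphic at the cusps. At a supersingular point of $Y$, the map induced by $\iota$ on completed local rings kills a $K$-translate of $\mathfrak{p}$, so $\iota^*f$ vanishes to order at least $n+1$. It is thus divisible by the $(n+1)$-st power of the Hasse invariant. As $(n+1)(p-1)>gw$, we get $\iota^*f=0$. The images of the maps $\iota$ contain the prime-to-$p$ Hecke orbit of an ordinary point, and such an orbit is Zariski dense by Chai's theorem~\cite{chai}. This proves the claim.

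Hence $\dim\H^0(X_N^*,\omega^w)$ is at most a constant times the length of $R/(I+\fm^{n+1})$. If $I\neq0$, this is $O(w^{D-1})$, which contradicts the ampleness of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Every translate $\gamma s$, $\gamma\in J$, satisfies the hypothesis. By Proposition~\ref{prop:product}, its pullback to $\cN$ has zero germ at $x_0$. The diagonal deformation factors through $\cN$, so the germ of $\gamma s$ at $x_0$ vanishes modulo $\mathfrak{p}$. Replacing $\gamma$ by $u^{-1}\gamma$ shows that it vanishes modulo $u\mathfrak{p}$ for all $u\in K$, so it is zero by Lemma~\ref{lem:density}. Thus $s$ has zero germ at every superspecial point. A connected affine open of $\cM$ is the formal spectrum of a regular domain, so $s$ vanishes on each connected component containing such a point.
\end{proof}

\section{Extension from the supersingular locus}\label{sect:extension}
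Fix a level $N_0\geq3$ and write $X=X_{N_0}$.

\subsection{A complete intersection curve}\label{sect:curve}
Let $Z_i\subset X^*$ be the closure of the union of the Ekedahl--Oort strata of dimension at most $i$. Then $Z_0$ is the superspecial locus. Since $g>1$, the curve $L=Z_1$ lies in the supersingular locus of $X$ (see~\cite{oort}). We use the generalized Hasse invariants in the following form.

\begin{thm}[Boxer, see \S\S1.4--1.6 of~\cite{boxer}; see also~\cite{gk}]\label{thm:boxer}
For $1\leq i\leq D$, some positive power of $\omega$ has a section on $Z_i$ whose zero set is $Z_{i-1}$.
\end{thm}

In particular, every irreducible component of $L$ contains a superspecial point. As $\omega$ is ample, high powers of these sections lift to $X^*$. We obtain a power $\oh(1)$ of $\omega$, and sections $s_1,\ldots,s_{D-1}$ of $\oh(1)$ on $X^*$ whose common zero set is $L$. We may take $s_1$ to be a power of the Hasse invariant. After passing to a higher power of $\omega$, we can add two sections with no common zero on $L$. This gives a finite morphism
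$$
\pi:X^*\to\PP^D
$$
for which $L$ is the inverse image of the line $x_1=\cdots=x_{D-1}=0$. For $n\geq1$, let $\cI_n$ be the ideal sheaf generated by $s_1^n,\ldots,s_{D-1}^n$. We use the same notation on covers of $X$.

\begin{lem}\label{lem:fixed}
Let $Y\to X$ be finite \'etale and let $\cF$ be a vector bundle on $Y$. There is a constant $c\geq0$, depending on $Y$ and $\cF$, such that $\H^0(Y,\cF(b))\to\H^0(Y,\cF(b)/\cI_n)$ is bijective whenever $n>b+c$.
\end{lem}
\begin{proof}
Let $P\subset\PP^D$ be the complement of $\pi(X^*\setminus X)$. It contains our line, and its complement has codimension at least $2$. Restricting $Y$ to the inverse image of $P$ changes neither space of sections, and this inverse image is finite and flat over $P$. After pushing forward, it suffices to treat a vector bundle $\cF$ on $P$, with $\cI_n=(x_1^n,\ldots,x_{D-1}^n)$.

The graded ring $k[x_1,\ldots,x_{D+1}]/(x_1^n,\ldots,x_{D-1}^n)$ is Cohen--Macaulay of dimension $2$, so its part of degree $b$ is $\H^0(\oh(b)/\cI_n)$. This settles the case $\cF=\oh$, with $c=0$. In general, choose a presentation
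$$
\oh(-c_2)^{r_2}\to\oh(-c_1)^{r_1}\to\cF^\vee\to0
$$
and apply the left exact functors $\Hom(-,\oh(b))$ and $\Hom(-,\oh(b)/\cI_n)$. We find that $c=\max(0,c_1,c_2)$ works.
\end{proof}

\subsection{Independence of the level}
To remove the dependence on $Y$, we raise sections to a large power of $p$ and then descend by showing that a differential vanishes. This device is familiar from the work of Tango and Szpiro on Kodaira vanishing (see~\cite{szpiro}).

\begin{prop}\label{prop:uniform}
Let $\cF$ be a vector bundle on $X$. There is an integer $n_0$ such that
$$
\H^0(Y,\cF)\to\H^0(Y,\cF/\cI_n)
$$
is bijective for all $n\geq n_0$ and all finite \'etale $Y\to X$.
\end{prop}
\begin{proof}
A presentation of $\cF^\vee$ on $X$ reduces us, as above, to $\cF=\oh(b)$. The letter $q$ will denote a power of $p$.

First, the map is injective for $n>b$. Indeed, if $f$ is in the kernel, then $f^q$ vanishes modulo $\cI_{qn}$. For large $q$ we have $qn>qb+c$, so $f^q=0$ by Lemma~\ref{lem:fixed}.

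Now choose an embedding $\Omega^1_X\subset\oh(c_0)^r$ with $c_0\geq0$. We prove surjectivity for $n>b+c_0$. Let $\sigma\in\H^0(Y,\oh(b)/\cI_n)$. The $q$-th powers of local lifts $\tilde\sigma$ define a section $\sigma^q$ of $\oh(qb)/\cI_{qn}$. For large $q$, Lemma~\ref{lem:fixed} extends it to $f\in\H^0(Y,\oh(qb))$. It is enough to show that if $q>1$ and $\sigma^q$ extends, then so does $\sigma^{q/p}$.

The transition functions of $\oh(qb)$ are $p$-th powers, so $df$ is a well-defined section of $\Omega^1_Y(qb)$. Locally $f-\tilde\sigma^q\in\cI_{qn}$, and this ideal is generated by $p$-th powers. Hence $df$ vanishes modulo $\cI_{qn}$. But $\Omega^1_Y$ is the pullback of $\Omega^1_X$, and $qn>qb+c_0$, so the injectivity already proved gives $df=0$. As $Y$ is smooth, $f=f_1^p$ for a section $f_1$ of $\oh(qb/p)$. Finally, $(f_1-\tilde\sigma^{q/p})^p\in\cI_{qn}$ implies $f_1-\tilde\sigma^{q/p}\in\cI_{qn/p}$, because the Frobenius of $Y$ is faithfully flat.
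\end{proof}

\section{Construction of the isomorphism}\label{sect:construction}

\subsection{The operator at $p$}
Let $\cB$ be a finite $K$-stable set of superspecial points of $\cM$. Taking jets defines a weight
$$
W'_\rho=\coker\Bigl(\cH_\rho\to\bigoplus_{x\in\cB}W_\rho(x)\Bigr).
$$
If $\gamma x_0\in\cB$, let $\Delta_\cB(\gamma)$ be the composite $W_\rho\xrightarrow{\gamma}W_\rho(\gamma x_0)\to W'_\rho$; otherwise let $\Delta_\cB(\gamma)=0$. This is a Hecke operator at $p$.

Its kernel has a direct description. A form $\varphi\in M(W_\rho,N)$ prescribes, for each $h\in G(\Af^p)$, a jet at each superspecial point:
$$
\varphi_h(\gamma x_0)=\gamma\cdot\varphi(\gamma,h)\in W_\rho(\gamma x_0).
$$
We have $\varphi_{\alpha h}=\alpha\varphi_h$ for $\alpha\in G(\Q)$. The equation $\Delta_\cB\varphi=0$ says that for all $\gamma$ and $h$, some element of $\cH_\rho$ has the jets $\varphi_h$ on $\gamma\cB$. If $\varphi=j(f)$, then $f_h$ is such an element, so $\Delta_\cB\circ j=0$.

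The next lemma is where we need Theorem~\ref{thm:unique} for all of $\cH_\rho$, and not only for modular forms.

\begin{lem}\label{lem:finite}
Let $\Omega\subset\cM$ be a subscheme of finite type over $k$. There is a finite set $\cB_0$ of superspecial points such that every $s\in\cH_\rho$ with zero jets on $\cB_0$ vanishes on $\Omega$.
\end{lem}
\begin{proof}
Let $Z$ run over the closed subschemes of finite type of the part of $\cM$ used to define $\cH_\rho$. They are proper, so the spaces $\H^0(Z,\E_\rho)$ are finite-dimensional. Their inverse limit $\cH_\rho$ is therefore the full dual of $T=\varinjlim_Z\H^0(Z,\E_\rho)^\vee$. The coefficients of the jets at superspecial points are elements of $T$. By Theorem~\ref{thm:unique} their annihilator is zero, so they span $T$. For each $Z$, the image of $\H^0(Z,\E_\rho)^\vee$ then lies in the span of finitely many of them. Apply this to the closure of $\Omega$.
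\end{proof}

\subsection{Compatibilities}\label{sect:compat}
The formulas for $j$ and $\Delta_\cB$ do not involve $N$, and they commute with right translation by $G(\Af^p)$. So both maps commute with raising the level, with the action of $\GSp_{2g}(\Z/N\Z)$, and with all Hecke operators away from $p$, including those at primes dividing $N$. Taking invariants is left exact. It is therefore enough to prove exactness in Theorem~\ref{thm:main} when $N_0\mid N$.

\subsection{Proof of the main result}\label{sect:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first choose $\cB$. Take $\nu>d/(p-1)$ so large that Proposition~\ref{prop:uniform} holds for $\E_\rho$ and $\cI_\nu$. Take $r$ such that $\cI_\nu$ contains the $r$-th power of the ideal of $L$. Let $L_r\subset X_N$ be the subscheme defined by the pullback of this power.

The Ekedahl--Oort type depends only on the $p$-divisible group. So the inverse image of $L_r$ under~\eqref{eq:unif} is $\Lambda\times G(\Af^p)/U(N)$, for a $J$-stable closed subscheme $\Lambda\subset\cM$ independent of $N$. The irreducible components of $\Lambda$ are projective curves. Each meets finitely many others and contains a finite nonzero number of superspecial points.

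Let $\Omega$ be the open subscheme of $\Lambda$ obtained by removing the components that meet no component through $x_0$. It is $K$-stable and of finite type, and its translates cover $\Lambda$. If $\gamma\Omega$ meets $\Omega$, then $\gamma x_0$ is joined to $x_0$ by a chain of at most four components; this happens for only finitely many $\gamma\in J/K$. Choose $\cB_0$ as in Lemma~\ref{lem:finite}, enlarged so as to be $K$-stable and to contain $x_0$. Set
$$
\cB=\bigcup_{\gamma\Omega\cap\Omega\neq\emptyset}\gamma\cB_0,\qquad\Delta=\Delta_\cB.
$$
None of these choices involves $N$.

We know that $j$ is injective and that $\Delta\circ j=0$. Let $\varphi\in\ker\Delta$. For each $\gamma\in J/K$ and each $h$, choose $s_{\gamma,h}\in\cH_\rho$ with jets $\varphi_h$ on $\gamma\cB$. Its restriction to $\gamma\Omega$ is independent of the choice, since $\gamma\cB_0\subset\gamma\cB$. If $\gamma\Omega$ meets $\gamma'\Omega$, then $\gamma'\cB_0\subset\gamma\cB\cap\gamma'\cB$, so $s_{\gamma,h}$ and $s_{\gamma',h}$ agree on $\gamma'\Omega$. The restrictions therefore glue to a section $\sigma_h\in\H^0(\Lambda,\E_\rho)$.

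Because $\sigma_h$ depends only on $\varphi_h$, we have $\sigma_{\alpha h}=\alpha\sigma_h$ for $\alpha\in G(\Q)$. So the $\sigma_h$ descend to a section $\sigma$ on $L_r$. Proposition~\ref{prop:uniform}, applied to $Y=X_N$, gives $f\in M_\rho(N)$ with $f\equiv\sigma$ modulo $\cI_\nu$. At a superspecial point $x$ we have $\cI_\nu\subset\fm_x^\nu$, so $f$ and $\sigma$ have the same jet. Hence $j(f)=\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Frobenius reciprocity gives $M(W,N)=\Hom_J(\cInd_K^JW^\vee,\mathcal{A}(N))$. Under this identification $\Delta$ is induced by a $J$-map $\cInd_K^J(W'_\rho)^\vee\to\cInd_K^JW_\rho^\vee$. Let $\Pi_\rho$ be its cokernel.
\end{proof}

\begin{rem}\label{rem:sharp}
Verschiebung $\E\to\E^{(p)}$ is a Siegel modular form whose weight has degree $p-1$, and it vanishes at every superspecial point. Its $n$-th tensor power is a nonzero form of degree $n(p-1)$ whose jets of order $n-1$ all vanish. So for every $n\geq1$ there is a weight in which the order $n$ in Theorem~\ref{thm:main} cannot be lowered. The powers of the Hasse invariant show the same for all positive scalar weights divisible by $p-1$.
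\end{rem}

\begin{rem}\label{rem:one}
For $g=1$, no weight and no operator $\Delta$ describe even the forms of weight $0$ at all levels. Indeed, $\Delta$ commutes with multiplication by functions on $G(\Q)\bs G(\Af^p)/U(N)$, and the groups $G(\Q)\cap hU(N_0)h^{-1}$ are commensurable with $p^\Z$. A nonzero element of $\ker\Delta$ of level $N_0$ therefore splits, at a level $N$ divisible by $N_0$, into at least a constant times $[U(N_0):U(N)]/N$ independent elements. The forms of weight $0$ have dimension at most $N$.
\end{rem}

\section{Complements}\label{sect:complements}

\subsection{Modular forms modulo $p^m$}
Let $\WW_m$ be the ring of Witt vectors of length $m$ over $k$. The spaces $X_N$ and $\cM$ and the uniformization~\eqref{eq:unif} all exist over $\WW_m$. We now allow weights to be $\WW_m$-modules of finite length.

\begin{thm}
Theorem~\ref{thm:main} holds for Siegel modular forms over $\WW_m$, with $W_\rho=\E_{\rho,x_0}/\fm^{n+m}\E_{\rho,x_0}$. Here $n=\lfloor d/(p-1)\rfloor$, and $\fm$ is the maximal ideal at $x_0$, which contains $p$.
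\end{thm}
\begin{proof}
The argument of \S\ref{sect:construction} applies, with $\Hom(-,\WW_m)$ as duality and with $\nu\geq n+m$, once we have the analogues of Theorem~\ref{thm:unique} and Proposition~\ref{prop:uniform}.

If $s$ has zero jets, then $s\equiv0$ modulo $p$ by Theorem~\ref{thm:unique}. So $s=ps'$ for a section $s'$ over $\WW_{m-1}$ that vanishes modulo $\fm_x^{n+m-1}$ at every superspecial $x$. Induction gives $s=0$.

For the proposition, put $q=p^{m-1}$. The $q$-th power of any section modulo $p$ lifts to $\WW_m$, so we may assume that the $s_i$ lift. They form a regular sequence modulo $p$, so $\oh/\cI_\nu$ is flat over $\WW_m$. As before we reduce to $\cF=\oh(b)$, and injectivity for $\nu>b$ follows by induction on $m$.

We claim that for each $y\in X$ there is a section $\eta$ of a power of $\oh(1)$ over $\WW_m$, nonzero at $y$, such that $\eta f$ lifts to $\WW_m$ for every $Y$ and every $f\in\H^0(Y_k,\oh(b))$. Let $\mathcal{V}$ be the pushforward of $\oh(b)$ under the $q$-power Frobenius of $X_k$. This is a vector bundle, and its formation commutes with \'etale pullback. Choose a section $h_0$ over $\WW_m$ whose nonvanishing locus is an affine neighborhood of $y$ on which $\mathcal{V}$ is free. Multiplication by a high power $h$ of $h_0$ factors as $\mathcal{V}\to\oh(c')^r\to\mathcal{V}(c)$. This means that
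$$
h^qf=\sum_if_i^q\beta_i,\qquad f_i\in\H^0(Y_k,\oh(c')),
$$
with fixed sections $\beta_i$ on $X_k$. The $\beta_i$ lift over our affine neighborhood, hence globally once the power of $h_0$ is increased. The $f_i^q$ lift too, so $\eta=h^q$ proves the claim.

Now let $\sigma\in\H^0(Y,\oh(b)/\cI_\nu)$, with $\nu$ large. Its reduction modulo $p$ extends to some $f$. The difference between $\eta\sigma$ and a lift of $\eta f$ is $p$ times a section over $\WW_{m-1}$. Repeating this step, we find a section $\eta_y$, nonzero at $y$, such that $\eta_y\sigma$ extends to some $f_y$. Both $\eta_y$ and the lower bound needed on $\nu$ are independent of $Y$ and $\sigma$. Finitely many of the $\eta_y$ have no common zero on $X$. For large $\nu$, injectivity gives $\eta_{y'}f_y=\eta_yf_{y'}$, so the sections $f_y/\eta_y$ glue to an extension of $\sigma$.
\end{proof}

\subsection{Genus two}
Let $g=2$ and $X=X_N$ with $N\geq3$. Then $L$ is the whole reduced supersingular locus. Its components are Moret-Bailly lines, and they meet only at superspecial points. In small weights no thickening is needed.

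\begin{prop}
Let $p\geq3$ and $0\leq w\leq p-2$. Then $\H^0(X,\omega^w)\to\H^0(L,\omega^w)$ is bijective. Consequently Theorem~\ref{thm:main} holds for $\rho=\det^w$ with jets of order zero, and with $\cB$ the set of superspecial points on the $p+1$ lines through $x_0$.
\end{prop}

We recall some standard geometry (see~\cite{vdg} and \S6 of~\cite{pilloni}). The divisor $H\subset X$ of the Hasse invariant $A$ is a normal surface, smooth away from the superspecial points. On its smooth part, Verschiebung $\E\to\E^{(p)}$ has rank one. Its image $\cQ$ satisfies $\cQ^2\cong\omega^{p+1}$, and $L$ is the divisor of the induced map $\cQ\to\cQ^p$. Thus $2L\sim(p^2-1)\omega$ on $H$. The normalization $\bar H$ of the closure of $H$ in $X^*$ adds only finitely many points. In particular, negative powers of $\omega$ have no nonzero sections on $H$.

\begin{proof}
A form that vanishes on $L$ vanishes on $H$, because $2w<p^2-1$. It is then divisible by $A$, hence zero. For surjectivity, let $\sigma\in\H^0(L,\omega^w)$, and let $q$ denote a power of $p$.

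We first extend $\sigma$ to $H$. The reflexive sheaf $\omega^{qw}(-qL)$ is the twist of $\omega^w(-L)$ by a negative power of $\omega$. For large $q$ its $\H^1$ on $\bar H$ vanishes, by the lemma of Enriques--Severi--Zariski. So $\sigma^q$ extends from $qL$ to a section $f$ on $H$. As in Proposition~\ref{prop:uniform}, it suffices to show that $df=0$ whenever $q\geq p$; by normality, the $p$-th root of $f$ then extends $\sigma^{q/p}$.

Suppose that $df\neq0$. Restrict to a general smooth hyperplane section of $\bar H$, which lies in the smooth part of $H$, and measure degrees in units of $\deg\omega$. Since $df$ vanishes along $qL$, it gives a line subbundle of $\Omega^1_H$ of degree at least
$$
q\Bigl(\frac{p^2-1}2-w\Bigr)\geq3p.
$$
By adjunction $\det\Omega^1_H=\omega^{p+2}$, so the quotient line bundle has degree at most $2-2p$. But it is also a quotient of $\Sym^2\E$, which is filtered by line bundles of degrees $1-p$, $1$ and $p+1$. This is a contradiction, so $\sigma$ extends to $H$.

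Now $\sigma^q$ is a section on the divisor $qH$. Use \S\ref{sect:curve} with $s_1=A^a$, and put $n=\lfloor q/a\rfloor$. Apply Lemma~\ref{lem:fixed} to the bundles $\omega^i$ with $0\leq i<a(p-1)$. Since $w<p-1$, for large $q$ we have $an(p-1)>qw$, and we obtain $f\in\H^0(X,\omega^{qw})$ with $f\equiv\sigma^q$ modulo $(A^{an},s_2^n)$. If $f-\sigma^q$ were nonzero on $qH$, its leading coefficient in powers of $A$ would be a section of $\omega^{qw-i(p-1)}$ on $H$, divisible by $s_2^n$ if $i<an$. Whether $i<an$ or $i\geq an$, this gives a nonzero section of a negative power of $\omega$ on $H$. Hence $f\equiv\sigma^q$ modulo $A^q$.

For $q>1$, the form $df/A^q$ has weight $\Sym^2\otimes\det^{q(w-p+1)}$. This has negative degree, so $df=0$ by Theorem~\ref{thm:unique}. Extracting $p$-th roots repeatedly gives an extension of $\sigma$ to $X$.

For the last assertion, note that $\omega^w$ has degree $w(p-1)<p^2+1$ on a Moret-Bailly line. A section on such a line is therefore determined by its superspecial values. If $\Delta_\cB\varphi=0$, then $\varphi$ determines a unique section on the union of the lines through each superspecial point. These sections glue and descend to $L$ as in \S\ref{sect:proof}, and the result extends to $X$.
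\end{proof}

\begin{thebibliography}{Mae26}

\bibitem[Box15]{boxer}
G.~Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, PhD thesis, Harvard University, 2015, arXiv:1507.05922.

\bibitem[BR24]{br}
J.~H. Bruinier and M.~Raum, \emph{Formal Siegel modular forms for arithmetic subgroups}, arXiv:2402.06572.

\bibitem[Cha95]{chai}
C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. 121 (1995), 439--479.

\bibitem[FC90]{fc}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[FG26]{fg}
Y.~Fam and A.~Ghitza, \emph{Hecke structure of quaternionic modular forms mod $p$}, arXiv:2609.15495.

\bibitem[Ghi03]{ghitza}
A.~Ghitza, \emph{Siegel modular forms (mod $p$) and algebraic modular forms}, PhD thesis, MIT, 2003, arXiv:math/0306224.

\bibitem[GK19]{gk}
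W.~Goldring and J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019), 887--984.

\bibitem[Gro99]{gross}
B.~H. Gross, \emph{Algebraic modular forms}, Israel J. Math. 113 (1999), 61--93.

\bibitem[Har70]{hartshorne}
R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[How18]{howe}
S.~Howe, \emph{The spectral $p$-adic Jacquet--Langlands correspondence and a question of Serre}, arXiv:1806.06807.

\bibitem[KO87]{ko}
T.~Katsura and F.~Oort, \emph{Families of supersingular abelian surfaces}, Compositio Math. 62 (1987), 107--167.

\bibitem[LO98]{lo}
K.-Z. Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[Mae26]{maeda}
Y.~Maeda, \emph{Asymptotically good codes from Siegel modular varieties}, arXiv:2611.14125.

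\bibitem[MB81]{mb}
L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque 86 (1981), 109--140.

\bibitem[Oor01]{oort}
F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 345--416.

\bibitem[Pil20]{pilloni}
V.~Pilloni, \emph{Higher coherent cohomology and $p$-adic modular forms of singular weights}, Duke Math. J. 169 (2020), 1647--1807.

\bibitem[Red11]{reduzzi}
D.~A. Reduzzi, \emph{Hecke eigensystems for (mod $p$) modular forms of PEL-type and algebraic modular forms}, arXiv:1101.3143.

\bibitem[RZ96]{rz}
M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton University Press, 1996.

\bibitem[Ser96]{serre}
J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. 95 (1996), 281--299.

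\bibitem[Szp79]{szpiro}
L.~Szpiro, \emph{Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov}, Ast\'erisque 64 (1979), 169--202.

\bibitem[TY20]{ty}
Y.~Terakado and C.-F. Yu, \emph{Hecke eigensystems of automorphic forms (mod $p$) of Hodge type and algebraic modular forms}, arXiv:2006.14342.

\bibitem[vdG99]{vdg}
G.~van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 65--89.

\end{thebibliography}
\end{document}
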